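\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{conv}[prop]{Convention}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Turek--Goyeneche theorem on circulant matrices with orthogonal rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a circulant matrix of order $n\geq2$ with orthogonal rows, a real number $d\geq0$ on the diagonal and $\pm1$ elsewhere. Turek and Goyeneche proved, partly by computer, that $n=2d+2$ whenever $C$ is symmetric. We deduce this from one identity for the eigenvalues and one parity count. The argument takes less than a page and treats all values of $d$ at once. The same conclusion follows in a few more lines when $d$ is not an odd integer or $n-1$ is prime. We also give a short derivation of the complete list of solutions with $n=2d+2$.
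\end{abstract}

\end{frontmatter}

\section{Introduction}

A square matrix $C$ of order $n$ is \emph{circulant} if its entries have the form $C_{ij}=c_{(j-i)\bmod n}$. The vector $(c_0,c_1,\ldots,c_{n-1})$ is its \emph{generator}. Among circulant matrices with orthogonal rows and off-diagonal entries $\pm1$, two families are classical:
\begin{itemize}
\item \emph{circulant Hadamard matrices}, for which $c_0=\pm1$;
\item \emph{circulant conference matrices}, for which $c_0=0$.
\end{itemize}
According to the conjecture recorded by Ryser~\cite{Ry}, the first family has no member of order $n>4$. For symmetric matrices this goes back to Johnsen~\cite{Jo} and to Brualdi and Newman~\cite{Br}; see also McKay and Wang~\cite{MKW} and Craigen and Kharaghani~\cite{CK}. A proof of the whole conjecture is presented in a recent preprint of OpenAI~\cite{OAI}. The second family has no member of order $n>2$, as shown by Stanton and Mullin~\cite{SM} and again by Craigen~\cite{Cr}.

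Turek and Goyeneche~\cite{TG} joined the two problems by making the diagonal a real parameter. They considered the conditions
\begin{equation}\label{Conditions}
\left\{
\begin{array}{l}
\text{$C$ is circulant of order $n\geq2$, with generator $(c_0,\ldots,c_{n-1})$}\,;\\
c_0=d\geq0 \quad\text{and}\quad c_1,\ldots,c_{n-1}\in\{1,-1\}\,;\\
CC^T=(d^2+n-1)I\,.
\end{array}
\right.
\end{equation}
Their main theorem states that every symmetric solution has $n=2d+2$. They obtained the same relation without assuming symmetry when $d$ is not an odd integer or $n-1$ is prime, and they listed all solutions with $n=2d+2$. We reprove all of these statements. Their conjecture that $n=2d+2$ holds for every solution is not addressed here.

The proof of the main theorem in~\cite{TG} depends on the arithmetic of $d$. Non-integer $d$ is handled by congruences, even $d$ by a graph argument modelled on~\cite{SM}, and $d=1$ by quoting the results above. Odd $d>1$ requires a trace argument, a bound derived from cyclotomic polynomials and the M\"obius function as in~\cite{MKW}, an estimate of primorials, an inspection of $63$ values of an auxiliary parameter, and computer searches for $(n,d)=(120,5)$ and $(924,29)$. We know of no other proof for general $d$. The sequel~\cite{UGTV}, which deals with Hermitian matrices, takes the results on real matrices from~\cite{TG}.

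Our proof is related to cyclic difference sets, that is, subsets of $\Z_n$ in which all nonzero residues occur equally often as differences. For $d=1$, orthogonality makes the positions of the negative \emph{entries} of the generator a difference set. This fails for general $d$. However, if $C$ is symmetric, the positions of the \emph{eigenvalues} of either sign form a difference set for every $d$. That set is closed under negation, which forces it to be trivial.

Both ingredients are old. The first is the Fourier criterion for difference sets (Turyn~\cite{Tu}), familiar also from equiangular tight frames (Xia, Zhou and Giannakis~\cite{XZG}). The second is the theorem that $-1$ is not a multiplier of a nontrivial cyclic difference set (see Johnsen~\cite{Jo}, Brualdi~\cite{Br}, Yates~\cite{Ya} and Baumert's book~\cite{Ba}), and the pairing argument that we use for it is classical as well. Our contribution to the main theorem is to notice that these two ideas, applied to the spectrum, prove all of it. Both are carried out in full below, so no result from the literature is assumed.

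Section~\ref{Preliminaries} fixes the notation. Section~\ref{Restrictions} shows that a solution is automatically symmetric unless $d$ is an odd integer. The main theorem is proved in Section~\ref{Symmetric}, using only Section~\ref{Preliminaries}. Section~\ref{Classification} determines the solutions with $n=2d+2$.

\section{Preliminaries}\label{Preliminaries}

\begin{conv}
Subscripts are read modulo $n$. We write $\omega=\mathrm{e}^{2\pi\mathrm{i}/n}$ and $\ell=\sqrt{d^2+n-1}$.
\end{conv}

Let $C$ satisfy~\eqref{Conditions}. For each $k\in\Z_n$, the vector $(1,\omega^k,\ldots,\omega^{(n-1)k})^T$ is an eigenvector of $C$ with eigenvalue
$$
\lambda_k=\sum_{j\in\Z_n}c_j\omega^{jk}\,.
$$
As $C/\ell$ is a real orthogonal matrix, we have
\begin{equation}\label{modulus}
|\lambda_k|=\ell \qquad\text{and}\qquad \lambda_{-k}=\overline{\lambda_k}\,.
\end{equation}
Moreover, $\ell^2-\left(\frac n2\right)^2=d^2-\left(\frac n2-1\right)^2$, where $d\geq0$ and $\frac n2-1\geq0$. Hence
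\begin{equation}\label{goal}
n=2d+2 \qquad\text{if and only if}\qquad n=2\ell\,.
\end{equation}

\section{The order and the diagonal of a non-symmetric solution}\label{Restrictions}

The following fact is proved in~\cite{TG} by counting sign patterns in pairs of rows. It is quicker to multiply the signs.

\begin{prop}\label{nonsymmetric}
Every non-symmetric solution of~\eqref{Conditions} has $4\mid n$, and its diagonal entry $d$ is an odd integer.
\end{prop}

\begin{proof}
Orthogonality of the rows means that
\begin{equation}\label{rows}
d(c_r+c_{-r})+\sum_{j\neq0,-r}c_jc_{j+r}=0 \qquad\text{for all } r\in\Z_n\setminus\{0\}\,.
\end{equation}
Choose $r\neq0$ with $c_r=-c_{-r}$. The $n-2$ signs $c_jc_{j+r}$ in~\eqref{rows} then add up to zero, so $n$ is even and their product is $(-1)^{n/2-1}$. With $P=c_1c_2\cdots c_{n-1}$, the same product equals $(Pc_{-r})(Pc_r)=-1$. Thus $4\mid n$.

Now take $r=\frac n2$ in~\eqref{rows}. The terms with indices $j$ and $j+\frac n2$ agree, so
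$$
dc_{n/2}=-\sum_{j=1}^{n/2-1}c_jc_{j+n/2}\,.
$$
This is a sum of an odd number of signs. Therefore $d$ is an odd integer.
\end{proof}

\section{The symmetric case}\label{Symmetric}

If a solution $C$ of~\eqref{Conditions} is symmetric, its eigenvalues are real, and~\eqref{modulus} gives $\lambda_k=\lambda_{-k}=\pm\ell$. Put
$$
S=\{k\in\Z_n:\lambda_k=-\lambda_0\}\,,\qquad S_t=\{k\in S: t-k\in S\}\quad(t\in\Z_n)\,.
$$
Then $0\notin S$ and $S=-S$.

\begin{prop}\label{count}
For a symmetric solution of~\eqref{Conditions},
\begin{equation}\label{order}
|S\setminus S_t|=\left(\frac{n}{2\ell}\right)^2 \qquad\text{for all } t\in\Z_n\setminus\{0\}\,.
\end{equation}
\end{prop}

\begin{proof}
Since $c_j^2=1$ for $j\neq0$ and $\sum_j\omega^{jt}=0$, we have
$$
\sum_{k}\lambda_k\lambda_{t-k}
=\sum_{i,j}c_ic_j\,\omega^{jt}\sum_k\omega^{(i-j)k}
=n\sum_jc_j^2\,\omega^{jt}
=n(d^2-1)=n\ell^2-n^2\,,
$$
all sums being over $\Z_n$. The term $\lambda_k\lambda_{t-k}$ equals $-\ell^2$ if exactly one of $k$ and $t-k$ lies in $S$, which happens for $2|S\setminus S_t|$ values of $k$. The remaining terms equal $\ell^2$. So the sum is also $n\ell^2-4\ell^2|S\setminus S_t|$.
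\end{proof}

\begin{thm}[Turek and Goyeneche]\label{main}
Every symmetric solution of~\eqref{Conditions} has $n=2d+2$.
\end{thm}

\begin{proof}
It is enough to find one $t\neq0$ with $|S\setminus S_t|\leq1$. Indeed, the common value in~\eqref{order} is a positive integer, so it then equals $1$, and~\eqref{goal} applies.

By~\eqref{order}, the set $S$ is nonempty and $|S_t|$ is the same for all $t\neq0$. The involution $k\mapsto t-k$ of $S_t$ pairs off all elements except those with $2k=t$. Consequently, the number
$$
N(t)=|\{k\in S:2k=t\}|
$$
has the same parity for all $t\neq0$.

Let $n$ be odd, so that doubling permutes the nonzero residues. For $k\neq0$, the number $N(2k)$ is $1$ if $k\in S$ and $0$ otherwise. As $S$ contains one nonzero residue, it contains all of them. Thus $S\setminus S_1=\{1\}$.

Let $n$ be even. Then $N(1)=0$, so $N(t)$ is even for all $t\neq0$. Take $k\in S$ with $k\neq\frac n2$. Then $2k\neq0$, and the equation $2x=2k$ has exactly two solutions in $\Z_n$, namely $k$ and $k-\frac n2$. Since $N(2k)$ is even, $k-\frac n2$ lies in $S$, and so does its negative $\frac n2-k$. Thus $S\setminus S_{n/2}\subseteq\{\frac n2\}$.
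\end{proof}

\begin{corol}\label{other}
Let $C$ be any solution of~\eqref{Conditions}. If $d$ is not an odd integer, or if $n-1$ is prime, then $n=2d+2$.
\end{corol}

\begin{proof}
By Theorem~\ref{main} we may suppose that $C$ is not symmetric. Then $d$ is an odd integer by Proposition~\ref{nonsymmetric}, so only the case of prime $n-1$ remains. Here we factorize as in~\cite{TG}. The number $\ell=|\lambda_0|=|c_0+\cdots+c_{n-1}|$ is an integer, and $(\ell-d)(\ell+d)=n-1$. Hence $\ell-d=1$ and $n-1=2d+1$.
\end{proof}

\begin{rem}
Theorem~\ref{main} with $d=1$ is the theorem on symmetric circulant Hadamard matrices, and Corollary~\ref{other} with $d=0$ is the theorem of Stanton and Mullin. Neither was used in the proofs.
\end{rem}

\section{The solutions of order $n=2d+2$}\label{Classification}

As in~\cite[Section~5]{TG}, we look at the first position where the generator agrees with its reversal. A product of signs then replaces the analysis of block matrices made there.

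\begin{thm}[Turek and Goyeneche]\label{list}
Let $n\geq2$ and $d=\frac n2-1$. The solutions of~\eqref{Conditions} are exactly the matrices $C=\frac n2I-F$, where $F$ is circulant and its generator consists of copies of one of the blocks
$$
(1)\,,\qquad(1,-1)\,,\qquad(1,-1,-1,1)\,,\qquad(1,1,-1,-1)\,,
$$
the length of the block being a divisor of $n$. In particular, every order $n\geq2$ occurs.
\end{thm}

\begin{proof}
The first two lines of~\eqref{Conditions} say that $F=\frac n2I-C$ is circulant with a generator $(f_0,\ldots,f_{n-1})$ such that $f_0=1$ and all $f_j=\pm1$. We regard $(f_j)$ as an $n$-periodic sequence on $\Z$. Since $\ell=\frac n2$, the third line becomes $FF^T=\frac n2(F+F^T)$, that is,
\begin{equation}\label{mean}
\frac1n\sum_{j=0}^{n-1}f_jf_{j+r}=\frac{f_r+f_{-r}}{2}\qquad\text{for all } r\in\Z\,.
\end{equation}

Assume~\eqref{mean}, and let $m$ be the least positive integer with $f_m=f_{-m}$; it exists because $f_n=f_{-n}$. The signs $f_jf_{j+m}$ have mean $f_m=\pm1$, so they all equal $f_m$:
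\begin{equation}\label{shift}
f_{j+m}=f_mf_j\qquad\text{for all } j\in\Z\,.
\end{equation}
If $m=1$, then $f_j=f_1^{\,j}$. This gives the first two blocks, and $f_n=1$ forces $n$ to be even for the second.

Let $m>1$ and $0<r<m$. The sequence $j\mapsto f_jf_{j+r}$ has period $m$ by~\eqref{shift}. Its mean, which can be computed over any period, is zero by~\eqref{mean} and the minimality of $m$. Hence $m$ is even, and exactly half of $m$ consecutive terms are negative. Therefore
\begin{equation}\label{product}
(-1)^{m/2}=(f_0f_1\cdots f_{m-1})(f_rf_{r+1}\cdots f_{r+m-1})=f_m^{\,r}\,.
\end{equation}
The last equality holds because, by~\eqref{shift}, moving a product of $m$ consecutive $f_j$ one step to the right multiplies it by $f_m$. Minimality of $m$ also gives $f_{m/2}\neq f_{-m/2}$, so~\eqref{shift} with $j=-\frac m2$ yields $f_m=-1$. Then~\eqref{product} cannot hold for both $r=1$ and $r=2$. Thus $m=2$ and $f_{j+2}=-f_j$, which gives the last two blocks. In this case $C$ is not symmetric, so $4\mid n$ by Proposition~\ref{nonsymmetric}.

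Conversely, each of the four sequences satisfies~\eqref{mean}. For the first two blocks with any $r$, and for the last two with even $r$, we have $f_jf_{j+r}=f_r=f_{-r}$ for all $j$. For the last two blocks with odd $r$, we have $f_{j+2r}=-f_j$. Then $f_r=-f_{-r}$, and the substitution $j\mapsto j+r$ changes the sign of the sum in~\eqref{mean}, so both sides vanish.
\end{proof}

The four blocks correspond, in the order given, to the generators $g_1$, $g_2$, $g_{4a}$, $g_{4b}$ of~\cite{TG}. By Theorem~\ref{main} and Corollary~\ref{other}, they account for every solution of~\eqref{Conditions} in which $C$ is symmetric, $d$ is not an odd integer, or $n-1$ is prime.

\end{document}
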